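\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Pd}{\mathsf{P}}
\newcommand{\Qd}{\mathsf{Q}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Protocols for Generating Random Elements\\ with their Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holenstein and K\"unzler gave a constant-round public-coin protocol in which a verifier draws an $n$-bit string from a distribution known only to the prover, and learns its probability. For error $\eps$ and soundness loss $\delta$, their verifier takes time $\poly(n(1/\eps)^{1/\delta})$. They asked whether $\poly(n/(\eps\delta))$ is possible.

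We determine the cost of this task for every number $r\ge2$ of rounds. Up to polynomial factors it is $2^{\Theta(\kappa/r)}$, where $\kappa=\min\{n,\log(1/\eps)/\delta\}$. The upper bound holds for all parameters, and the lower bound whenever $\eps\le\delta^{16}$. In particular, the answer to their question is no.

We also give a two-round protocol that bounds a fractional moment of the prover's gain, with no loss and no exceptional event. It turns a $k$-round private-coin proof with soundness $s$ into a $(k+2)$-round public-coin proof with soundness $s^{1-1/d}$, for any constant $d\ge2$. The new verifier has polynomial overhead and calls the old one once. In the earlier transformations of this kind, the soundness bound deteriorates exponentially in $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many interactive proofs need a random element from a distribution that only the prover can compute. The best-known example is the emulation of private coins by public coins \cite{GS86}, where the element is the next message of the private-coin verifier.

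Holenstein and K\"unzler \cite{HK13} studied this step as a task of its own. The prover holds an arbitrary distribution $\Pd$ on $\bits^n$, and the verifier has no access to it. The verifier must output a pair $(X,P)$ or reject. They require two properties.

\begin{quote}
\textbf{Completeness:} With the honest prover, $X$ is distributed according to $\Pd$ up to error $\eps$, and $P=\Pd(X)$.

\textbf{Soundness:} With any prover, after an event of probability at most $\eps$ is discarded, every $x$ satisfies $\sum_p\Pr[(X,P)=(x,p)]/p\le1+\eps+\delta$.
\end{quote}

Their main theorem \cite[Theorem 3.2]{HK13} achieves both in a constant number of rounds and time $\poly(n(1/\eps)^{1/\delta})$. The exponent $1/\delta$ matters in their application. Emulating $k$ rounds multiplies the soundness error by $(1+\eps+\delta)^{k+1}$, so preserving it takes $\delta=O(1/k)$, and hence time exponential in $k$. They left open whether a constant-round protocol can run in time $\poly(n/(\eps\delta))$.

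\subsection{Contributions of this Paper}

\paragraph{The cost of sampling.}
Put $\kappa=\min\{n,\log(1/\eps)/\delta\}$. We give an $(r+1)$-round protocol whose running time is $2^{O(\kappa/r)}$ times a polynomial (Theorem~\ref{thm:tradeoff}). Its completeness holds for every $x$, with no exceptional set.

We prove that this is optimal up to the constant in the exponent when $\eps\le\delta^{16}$ (Theorem~\ref{thm:lower}). The lower bound counts only the bits sent by the prover, so it also applies to unbounded verifiers with private coins. It answers the question of \cite{HK13} in the negative.

\paragraph{A soundness guarantee without loss.}
The loss $\delta$ disappears if the prover's gain is measured by a moment of order slightly below one. For each constant $d\ge2$ we give a two-round protocol with running time polynomial in $n$ and $1/\eps$ and the following property (Theorem~\ref{thm:moment}).

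\begin{quote}
\textbf{Moment soundness:} For every prover and every distribution $w$ on $\bits^n$, we have $\E\bigl[(w(X)/P)^{1-1/d}\bigr]\le1$.
\end{quote}

The bound is exactly $1$, so nothing accumulates when the protocol is run many times in sequence.

\paragraph{Private coins versus public coins.}
The result is a transformation whose soundness does not depend on the number of rounds (Theorem~\ref{thm:coins}). The table shows what a $k$-round private-coin proof with $\ell$ coins must satisfy in order to yield completeness $2/3$ and soundness $1/3$, when the original verifier is called once. Here $\gamma$ is an inverse polynomial and $\nu>0$. The first three rows are Theorem 4.3 and Corollary 4.2 of \cite{HK13}.

\begin{center}
\begin{tabular}{lllll}
& completeness & soundness & rounds & overhead in time\\ \hline
\cite{GS86} & $1-\ell^{-12k^2}$ & $\ell^{-12k^2}$ & $k+2$ & polynomial\\
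\cite{HK13} & $2/3+\gamma$ & $2^{-(k+5)}$ & $4k+3$ & polynomial\\
\cite{HK13} & $2/3+\gamma$ & $1/3-\nu$ & $4k+3$ & $\poly\cdot(k/\gamma)^{O(k/\nu)}$\\
this paper & $2/3+\gamma$ & $1/3-\nu$ & $k+2$ & $\poly\cdot(k/\gamma)^{O(1/\nu)}$
\end{tabular}
\end{center}

\subsection{Related Work}

\paragraph{Sampling protocols.}
The closest work is \cite{HK13}. We take from it the problem, the use of histograms with $3$-wise independent hashing, the randomly shifted windows in Protocol~A, and the outline of the transformation in Section~\ref{sec:coins}. Selection by hashing goes back to \cite{GS86}. Haitner, Mahmoody and Xiao \cite{HMX10} obtain stronger guarantees when the verifier has a circuit that samples $\Pd$. Herman \cite{Her24} studies public-coin protocols in which the verifier has samples from $\Pd$.

\paragraph{Emulating private coins.}
Goldreich and Leshkowitz \cite{GL16} analyse an emulation that selects each message with roughly its true probability. They bound the prover's gain by a constant factor per round. Leshkowitz \cite{Les22} selects messages by walking down a tree with weights supplied by the prover; see also \cite{GMS87}. The tree in our subprotocol is a form of this idea.

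\paragraph{Tools for the lower bound.}
We adapt the round reduction of Babai and Moran \cite{BM88}, which has been used for lower bounds before, for example in \cite{RVW13}. Our coupling lemma is a variant of the transportation inequalities of Marton \cite{Mar96} and Dembo \cite{Dem97}. We prove both tools in the form we need.

\section{Preliminaries}

\subsection{Notation and Definitions}

We write $[N]=\{1,\dots,N\}$, and $1[A]$ for the indicator of $A$. The logarithm $\log$ is binary. Entropy $H$ and divergence $\KL$ are measured in nats. Throughout, $\eps\in(0,1/2]$, $\delta\in(0,1)$, $d\ge2$ is an integer, and
\[
\alpha:=1-1/d,\qquad \kappa:=\min\{n,\log(1/\eps)/\delta\}.
\]
Since the prover has to transmit probabilities, we make their precision explicit. For $b\ge n$, a \emph{$b$-bit distribution} on $\bits^n$ is one whose values are fractions with a common denominator of at most $2^b$.

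The verifier of a sampling protocol rejects or outputs a pair $(X,P)\in\bits^n\times(0,1]$. Every function of the output is taken to be $0$ when it rejects.

\begin{definition}[Completeness]
A protocol is \emph{$\eps$-complete} if for every $\Pd$ there is a set $\mathcal M$ with $\Pd(\mathcal M)\ge1-\eps$ such that the following holds with the honest prover. The only outputs are pairs $(x,\Pd(x))$ with $x\in\mathcal M$, and each has probability in $(1\pm\eps)\Pd(x)$.

It is \emph{strongly $\eps$-complete} if the only outputs are pairs $(x,\Pd(x))$, and for every $x$ this pair has probability in $[(1-\eps)\Pd(x),\Pd(x)]$.
\end{definition}

\begin{definition}[Soundness]
A protocol is \emph{$(\eps,\delta)$-sound} if for every deterministic prover there is an event $\Bad$ with $\Pr[\Bad]\le\eps$ such that, for all $x$,
\[
\sum_p\frac{\Pr[(X,P)=(x,p)\mid\lnot\Bad]}{p}\le1+\eps+\delta.
\]
It is \emph{$d$-moment sound} if for every prover and every $w:\bits^n\to[0,\infty)$,
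\[
\E\bigl[(w(X)/P)^\alpha\bigr]\le\Bigl(\sum_xw(x)\Bigr)^\alpha.
\]
\end{definition}

The protocol of \cite{HK13} is $\eps$-complete and $(\eps,\delta)$-sound.

\subsection{Concentration Bounds and Hash Functions}

We use Chebyshev's inequality and the following standard consequence of Hoeffding's lemma \cite{Hoe63}. If each of $Y_1,\dots,Y_M$ is an average of $T$ independent random variables with values in $[0,D]$, then
\begin{equation}\label{eq:max}
\E\max_a Y_a\le\max_a\E Y_a+D\sqrt{\ln M/(2T)}.
\end{equation}
For $h\le n$, a $3$-wise independent function $\bits^n\to\bits^h$ is obtained by truncating a random polynomial of degree at most two over $\mathrm{GF}(2^n)$.

\subsection{Interactive Protocols}

A \emph{round} is a verifier message, possibly empty, followed by a prover message. After the last round the verifier may toss further coins before it gives its output. It rejects messages that are malformed or longer than the honest bound.

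Our verifiers choose among options with rational probabilities $t_i$, where $\sum_it_i\le1$, and reject with the remaining probability. With fair coins, this is done by rounding each $t_i$ down. Rounding never makes a non-rejecting execution more likely, and our soundness proofs use only upper bounds on such probabilities. Polynomially many digits ensure that each honest execution keeps a $1-\eta$ fraction of its probability, for the parameter $\eta$ used below. We therefore analyse exact choices and leave room for this factor.

A prover that sees the coins behind a choice can be simulated by a randomized prover that sees only the choice. Bounds that are linear in the output distribution pass from deterministic to randomized provers by averaging.

\section{The Sampling Protocols}

\subsection{Theorem Statements and Discussion}

\begin{theorem}[Trading rounds for time]\label{thm:tradeoff}
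For every $r\ge1$ there is an $(r+1)$-round public-coin protocol for $b$-bit distributions that is strongly $\eps$-complete and $(\eps,\delta)$-sound. The verifier runs in time $\poly(b,r,1/\eps)\cdot2^{O(\kappa/r)}$.
\end{theorem}

The case $r=1$ gives the guarantees of \cite{HK13} in two rounds. With $r=\lceil1/\delta\rceil$, the running time is polynomial in all parameters.

\begin{theorem}[Sampling without soundness loss]\label{thm:moment}
For every $r\ge1$ there is an $(r+1)$-round public-coin protocol for $b$-bit distributions that is strongly $\eps$-complete and $d$-moment sound. The verifier runs in time $\poly(b,r,d,1/\eps)\cdot(1/\eps)^{O(d/r)}$.
\end{theorem}

\paragraph{Discussion of moment soundness.}
Markov's inequality gives $\Pr[w(X)\ge TP]\le T^{-\alpha}$ for every distribution $w$ and every $T>0$. Taking $w(x)=\Pr[X=x]$ shows that $P$ is rarely much smaller than the true probability of $X$.

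To compare the two notions of soundness, put $a(x):=\sum_p\Pr[(X,P)=(x,p)]/p^\alpha$. Moment soundness for $w=a^d$ says that $\sum_xa(x)^d\le(\sum_xa(x)^d)^\alpha$, so
\begin{equation}\label{eq:dual}
\sum_xa(x)^d\le1.
\end{equation}
Now let $\Bad$ be the event $P<a(X)^d/T$. By \eqref{eq:dual} and Markov's inequality, $\Pr[\Bad]\le T^{-\alpha}$. Outside $\Bad$ we have $P^{-1/d}\le T^{1/d}/a(X)$. Hence, for every $x$,
\begin{equation}\label{eq:compare}
\sum_p\frac{\Pr[(X,P)=(x,p)\land\lnot\Bad]}{p}\le T^{1/d}.
\end{equation}
Thus a single moment-sound protocol satisfies a condition of the original type at every error level at once.

\subsection{Technical Overview}

Both protocols write $\Pd$ as a mixture of distributions that are nearly flat. The verifier picks one component and samples from it with a subprotocol. The subprotocol hashes the support down to a short list and then selects from that list in $r$ rounds. It limits a cheating prover in two ways: no element can be counted more than once, and no more elements can be counted than were announced.

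For Theorem~\ref{thm:tradeoff}, the components are windows of probabilities with randomly shifted boundaries. The prover profits from an element twice only if a boundary falls near that element's probability.

For Theorem~\ref{thm:moment}, we start from the identity
\[
\Pd(x)=\Pd(x)^\alpha\int_0^{\Pd(x)}\tfrac1d\,\tau^{1/d-1}\,\mathrm d\tau.
\]
It suggests choosing a threshold $\tau$, and then an element of $\{x:\Pd(x)\ge\tau\}$ with weight proportional to $\Pd(x)^\alpha$. An element with claimed probability $p$ then has weight $p^\alpha$ and pays the prover $(w(x)/p)^\alpha$. The claim $p$ cancels. So at each threshold the prover can do no better than to present the elements of largest $w$, as many as its histogram allows. H\"older's inequality bounds the total.

To make the components nearly flat, we leave out elements far above the threshold. This costs a little completeness and no soundness.

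\subsection{The Protocols}

Let $\eta:=1/\lceil8/\eps\rceil$.

\paragraph{The subprotocol $\mathsf{Flat}(N,\Delta)$.}
The common input is an integer $1\le N\le2^n$ and a number $\Delta\ge1$. The honest prover holds a distribution $\Qd$ with at most $N$ support points and $\max_x\Qd(x)\le\Delta/N$. It may also hold a label for each support point.

Let $h\ge0$ be the largest integer with $2^{-h}N\ge\Delta/\eta^3$, and let $h=0$ if there is none. Put
\[
\rho:=2^{-h},\qquad K:=\lfloor(1+2\eta)\rho N\rfloor\le3\Delta/\eta^3,\qquad B:=\lceil K^{1/r}\rceil.
\]
The verifier maintains a lexicographic interval $I$, a count $k$ and a mass $\mu$. Initially these are $\bits^n$, $K$ and $1$.

\begin{itemize}
\item[] \textbf{Verifier:} Send a $3$-wise independent function $f:\bits^n\to\bits^h$.
\item[] \textbf{Repeat} $r$ times:
\begin{itemize}
\item[] \textbf{Prover:} Send at most $B$ triples $(I_i,k_i,\mu_i)$. The $I_i$ must be disjoint subintervals of $I$. The $k_i$ must be positive integers with sum at most $k$, and the $\mu_i$ positive numbers with sum at most $\mu$. In the last repetition, each $I_i$ must be a single string, and comes with a label.
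\item[] \textbf{Verifier:} Choose $i$ with probability $\mu_i/\mu$, and replace $(I,k,\mu)$ by $(I_i,k_i,\mu_i)$. Send $i$, except in the last repetition.
\end{itemize}
\item[] \textbf{Verifier:} Let $I=\{x\}$. Reject unless $f(x)=0^h$. Output $x$, its label, and $\pi:=(1+2\eta)\rho\mu$.
\end{itemize}

The honest prover lists the support points $x$ with $f(x)=0^h$ and gives each the mass $\Qd(x)/((1+2\eta)\rho)$. It aborts if the list has more than $K$ elements or total mass above $1$. Otherwise, in each repetition it cuts the part of the list inside $I$ into at most $B$ consecutive pieces, as evenly as possible, and reports their true sizes and masses. Since $B^r\ge K$, the final pieces are single strings.

\paragraph{Protocol A (for Theorem~\ref{thm:tradeoff}).}
If $\kappa=n$, run $\mathsf{Flat}(2^n,2^n)$ on $\Pd$ and output $(x,\pi)$, provided $\pi\le1$. Otherwise let $g:=\lceil\log(16/\eps)\rceil$ and $W:=\lceil4g/\delta\rceil=O(\kappa)$, and proceed as follows.

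\begin{itemize}
\item[] \textbf{Verifier:} Send a uniform $v\in\{0,\dots,W-1\}$. It defines the windows
\[
J_c:=\bigl(2^{v-(c+1)W},\,2^{v-cW}\bigr],\qquad c=0,\dots,b+1.
\]
\item[] \textbf{Prover:} Send numbers $\mu_c\ge0$ with $\sum_c\mu_c\le1$, and integers $N_c$.

The honest values are the probability and the size of $\{x:\Pd(x)\in J_c\}$.
\item[] \textbf{Both:} The verifier picks $c$ with probability $\mu_c$, and rejects unless $1\le N_c\le2^n$. Run $\mathsf{Flat}(N_c,2^W)$ to obtain $(x,\pi)$.

The honest prover uses $\Pd$ conditioned on $\Pd(x)\in J_c$.
\item[] \textbf{Verifier:} Let $p:=\mu_c\pi$. Output $(x,p)$ if $p\in J_c$ and $p\le1$. Otherwise reject.
\end{itemize}

\paragraph{Protocol B (for Theorem~\ref{thm:moment}).}
Let $\lambda:=1-\eta$, and let $W$ now be the least integer with $\lambda^W\le\eta$. Then $\lambda^{-W}\le2/\eta$.

For $x$ in the support of $\Pd$, define the \emph{level} $j(x)$ by $\lambda^{d(j(x)+1)}<\Pd(x)\le\lambda^{dj(x)}$. Levels lie between $0$ and $b/\eta$. For $c=0,\dots,b/\eta+W$ let
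\[
A_c:=\{x:c-W<j(x)\le c\},\qquad a_c(x):=\Pd(x)\,\eta\,\lambda^{c-j(x)}\quad(x\in A_c).
\]

\begin{itemize}
\item[] \textbf{Prover:} Send integers $n_j\ge0$, one for each level, and numbers $\mu_c\ge0$.

The honest values are $n_j=|\{x:j(x)=j\}|$ and $\mu_c=\sum_{x\in A_c}a_c(x)$.
\item[] \textbf{Verifier:} Reject unless $\sum_c\mu_c\le1$, $\sum_jn_j\le2^n$, and
\begin{equation}\label{eq:hist}
\sum_jn_j\lambda^{d(j+1)}\le1.
\end{equation}
Pick $c$ with probability $\mu_c$. Let $N_c:=\sum_{c-W<j\le c}n_j$, and reject if $N_c=0$.
\item[] \textbf{Both:} Run $\mathsf{Flat}(N_c,(2/\eta)^d)$ to obtain $x$, $\pi$ and a label $p\in(0,1]$.

The honest prover uses the distribution $a_c/\mu_c$ on $A_c$, with labels $\Pd(x)$.
\item[] \textbf{Verifier:} Reject unless
\begin{equation}\label{eq:test}
\mu_c\pi\le\eta\lambda^cp^\alpha.
\end{equation}
Output $(x,p)$ with probability $\lambda$, and reject otherwise.
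\end{itemize}

In both protocols $c$ is sent together with the hash function, so there are at most $r+1$ rounds. Test \eqref{eq:test} is carried out exactly by raising both sides to the power $d$.

\subsection{Analysis of the Protocols}

Both theorems rest on the following lemma. We prove it at the end of the section.

\begin{lemma}\label{lem:flat}
Let $(X,\Pi)$ be the string and the number output by $\mathsf{Flat}(N,\Delta)$.
\begin{enumerate}[(i)]
\item With the honest prover, $\Pi=\Qd(X)$, the label is correct, and $\Pr[X=x]\in[(1-4\eta)\Qd(x),\Qd(x)]$ for every $x$.
\item With any prover, the function $u(x):=\E\bigl[1[X=x]/\Pi\bigr]$ satisfies $u(x)\le1$ for all $x$, and $\sum_xu(x)\le N$.
\item The verifier's running time is polynomial in $n$, $r$, $(\Delta/\eta^3)^{1/r}$ and the length of the numbers involved.
\end{enumerate}
\end{lemma}

The numbers in Protocol A have length $\poly(b,1/\eps)$, and those in Protocol B have length $\poly(b,d,1/\eps)$. So part (iii) gives the running times in both theorems.

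\subsubsection{Proof of Theorem~\ref{thm:tradeoff}}

If $\kappa=n$, the theorem is Lemma~\ref{lem:flat} with $\Bad$ empty. Assume $\kappa<n$.

\begin{proof}[Proof of completeness]
The windows are disjoint and cover $[2^{-b},1]$. Probabilities in one window differ by a factor of at most $2^W$, so the honest input to $\mathsf{Flat}$ is admissible. Let $\Pd(x)\in J_c$. By Lemma~\ref{lem:flat}(i), the string $x$ is output with $p=\mu_c\cdot\Pd(x)/\mu_c=\Pd(x)$, and this happens with probability in $[(1-4\eta)\Pd(x),\Pd(x)]$.
\end{proof}

\begin{proof}[Proof of soundness]
Window $c$ is chosen with probability $\mu_c$, and then $P=\mu_c\Pi$. So Lemma~\ref{lem:flat}(ii) gives, for all $v$, $c$ and $x$,
\begin{equation}\label{eq:window}
\sum_{p\in J_c}\frac{\Pr[(X,P)=(x,p)\mid v]}{p}\le1.
\end{equation}
Let $q(x):=\Pr[X=x]$, and let $\Bad$ be the event $P\le2^{-g}q(X)$.

Fix $v$ and $x$, and put $\theta:=2^{-g}q(x)$. By \eqref{eq:window}, a window that meets $(0,\theta]$ contributes at most $\min\{\theta,\max J_c\}$ to $\Pr[X=x\land P\le\theta\mid v]$. These contributions add up to at most $\theta(1+1+\frac12+\frac14+\cdots)=3\theta$. Summing over $x$ gives $\Pr[\Bad]\le3\cdot2^{-g}\le3\eps/16$.

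Now fix $x$ with $q(x)>0$, and consider $\sum_{p>2^{-g}q(x)}\Pr[(X,P)=(x,p)]/p$. The terms with $p\ge2^gq(x)$ contribute at most $2^{-g}$. The others have $p$ in the interval $(2^{-g}q(x),2^gq(x))$. This interval contains at most $2g$ powers of two, and each is a window boundary with probability at most $1/W$. The expected number of windows that meet it is therefore at most $1+2g/W\le1+\delta/2$, and by \eqref{eq:window} each contributes at most $1$. Conditioned on $\lnot\Bad$, the sum is at most
\[
\frac{1+\delta/2+\eps/16}{1-3\eps/16}\le1+\eps+\delta.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:moment}}

\begin{proof}[Proof of completeness]
Condition \eqref{eq:hist} holds by the definition of the levels. For each $x$ in the support,
\[
\sum_{c:\,x\in A_c}a_c(x)=\Pd(x)\,\eta\sum_{i=0}^{W-1}\lambda^i=(1-\lambda^W)\Pd(x).
\]
In particular $\sum_c\mu_c\le1$.

If $x\in A_c$ has level $j$, then $a_c(x)/(\eta\lambda^c)=\Pd(x)\lambda^{-j}$ lies in $(\lambda^{d+(d-1)j},\lambda^{(d-1)j}]$. The set $A_c$ spans at most $W$ consecutive levels, so the values of $a_c$ differ by a factor of at most $\lambda^{-dW}\le(2/\eta)^d$. As $|A_c|=N_c$, the honest input to $\mathsf{Flat}$ is admissible.

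Test \eqref{eq:test} is passed, since $\Pd(x)^{1/d}\le\lambda^{j(x)}$ gives $\mu_c\pi=a_c(x)\le\eta\lambda^c\Pd(x)^\alpha$. Thus $(x,\Pd(x))$ is output with probability at most $\Pd(x)$ and at least
\[
\lambda(1-4\eta)(1-\lambda^W)\Pd(x)\ge(1-6\eta)\Pd(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of soundness]
Fix $w$ and a deterministic prover whose first message passes the checks. Let $u_c$ be the function of Lemma~\ref{lem:flat}(ii) for the execution of $\mathsf{Flat}$ that follows the choice $c$. Set $u_c=0$ if there is no such execution. By \eqref{eq:test}, every output satisfies $P^{-\alpha}\le\eta\lambda^c/(\mu_c\Pi)$. Since $c$ has probability $\mu_c$,
\begin{equation}\label{eq:cancel}
\E\bigl[(w(X)/P)^\alpha\bigr]\le\lambda\sum_c\eta\lambda^c\sum_xu_c(x)\,w(x)^\alpha.
\end{equation}
Let $w_1\ge w_2\ge\cdots$ be the values of $w$ in order, and let $M_c:=\sum_{j\le c}n_j$. We have $0\le u_c\le1$ and $\sum_xu_c(x)\le N_c\le M_c$. So the inner sum in \eqref{eq:cancel} is at most $\sum_{i\le M_c}w_i^\alpha$.

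For $i\le\sum_jn_j$, let $j_i$ be the least $c$ with $M_c\ge i$. Exactly $n_j$ indices $i$ have $j_i=j$. We exchange the sums, use $\sum_{c\ge j}\eta\lambda^c\le\lambda^j$, and apply H\"older's inequality:
\[
\E\bigl[(w(X)/P)^\alpha\bigr]\le\sum_iw_i^\alpha\lambda^{j_i+1}
\le\Bigl(\sum_iw_i\Bigr)^\alpha\Bigl(\sum_jn_j\lambda^{d(j+1)}\Bigr)^{1/d}.
\]
The last factor is at most $1$ by \eqref{eq:hist}.
\end{proof}

\subsubsection{The subprotocol: the details}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Part (iii) is immediate from the bound on $B$.

For (ii), fix a deterministic prover and $f$. The verifier's choices form a tree, and a leaf of mass $\mu$ is reached with probability $\mu$. The leaves are distinct strings, because sibling intervals are disjoint. There are at most $K$ leaves, because the counts are positive integers and those of the children sum to at most that of the parent. Hence
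\[
\E\bigl[1[X=x]/\Pi\bigm|f\bigr]=\frac{1[x\text{ is a leaf and }f(x)=0^h]}{(1+2\eta)\rho}.
\]
Averaging over $f$ gives $u(x)\le1$. Summing over $x$ gives $\sum_xu(x)\le K/((1+2\eta)\rho)\le N$.

For (i), fix $x$ in the support of $\Qd$. We claim that, given $f(x)=0^h$, the honest prover aborts with probability at most $2\eta$. If $h=0$ it never aborts. Otherwise $\rho N\ge\Delta/\eta^3$, and the events $f(y)=0^h$ for $y\ne x$ are pairwise independent under the conditioning.

The number of listed $y\ne x$ has mean and variance at most $\rho N$. Their total $\Qd$-probability has mean at most $\rho$ and variance at most $\rho\Delta/N\le\eta^3\rho^2$. By Chebyshev's inequality, these quantities exceed $(1+\eta)\rho N$ and $(1+\eta)\rho$, respectively, with probability at most $\eta$ each. The element $x$ adds $1\le\eta\rho N$ to the first and $\Qd(x)\le\eta\rho$ to the second. This proves the claim.

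Therefore
\[
\Pr[X=x]=\rho\cdot\Pr[\text{no abort}\mid f(x)=0^h]\cdot\frac{\Qd(x)}{(1+2\eta)\rho}\in[(1-4\eta)\Qd(x),\Qd(x)].
\]
Whenever $x$ is output, $\pi=\Qd(x)$ by the choice of the masses.
\end{proof}

\section{A Matching Lower Bound}

\subsection{Theorem Statement and Discussion}

\begin{theorem}\label{thm:lower}
Let $\eps\le\delta^{16}$. Consider an $r$-round protocol that is $\eps$-complete for all $n$-bit distributions and $(\eps,\delta)$-sound, and in which each prover message has at most $C\ge1$ bits. The verifier may be computationally unbounded and may use private coins. Then
\[
\bigl\lceil r^2C/\eps^2\bigr\rceil^r\ge2^{\kappa/1500}.
\]
\end{theorem}

A verifier's running time bounds the number of bits it reads. Taking $\delta=n^{-1/2}$ and $\eps=n^{-8}$, we see that a constant-round verifier needs time $2^{\Omega(\sqrt n)}$. This settles the question of \cite{HK13}.

\begin{corollary}\label{cor:open}
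No constant-round protocol is $\eps$-complete and $(\eps,\delta)$-sound for all parameters with a verifier that runs in time $\poly(n/(\eps\delta))$.
\end{corollary}

More precisely, let $\eps=n^{-\Theta(1)}$, $\eps\le\delta^{16}$ and $b=n$. By Theorems~\ref{thm:tradeoff} and~\ref{thm:lower}, the number of rounds that a polynomial-time verifier needs is $\Theta(\min\{1/\delta,\,n/\log n\})$.

The exponential dependence on $d/r$ in Theorem~\ref{thm:moment} is also necessary. Suppose $d$ is large and a protocol is $d^{-16}$-complete and $d$-moment sound. By \eqref{eq:compare} with $T=d^{32}$, it is $(d^{-16},\delta)$-sound for some $\delta=\Theta(\log d/d)$. Theorem~\ref{thm:lower} then gives $C\ge2^{\Omega(\min\{n,d\}/r)}/\poly(r,d)$.

\subsection{Technical Overview}

We first remove the interaction. The verifier reveals the coins for a whole tree of executions, the prover fills in its messages, and the output is that of a random leaf. For a fixed bounded payoff, this hardly helps the prover. An honest prover now produces a list of outputs, and each element has a \emph{weight}, namely the fraction of the list it occupies.

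We then consider a random distribution whose probabilities lie on $L$ levels, each $D=\Lambda^2$ times smaller than the previous one. A cheating prover wants to profit from a random set $S$. It can act as the honest prover for a distribution that has $S$ on level $j$, or for one that has $S$ on level $j+1$. We show that it can almost do both at once. It collects the elements of weight at most $z$ on level $j$, together with those of weight above $z/\Lambda$ on level $j+1$. The second group is small, so fixing it leaves enough freedom to place the first.

Soundness allows a total gain of only about $\delta$. It follows that weights must typically shrink by a factor $\Lambda$ from each level to the next, and that this continues over $\Omega(1/\delta)$ levels. Only a very long list can contain such small weights.

\subsection{Proof of the Lower Bound}

\subsubsection{Two lemmas}

Given the transcript so far, the distribution of the verifier's next message or output does not depend on the prover's strategy. So we may assume that the verifier generates each of them from the transcript and fresh randomness.

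Take the complete $T$-ary tree of depth $r$, and give each node independent randomness. Let $\omega$ denote all of it. A \emph{labelling} assigns a prover message to each inner node. Given $\omega$ and a labelling, each path from the root to a leaf is an execution. The randomness at depth $t<r$ generates the verifier's message in round $t+1$, the label of that node is the reply, and the randomness at the leaf generates the output.

\begin{lemma}[Round reduction]\label{lem:tree}
Let $\varphi$ be a function of the output with values in $[0,D]$, and let $\val(\varphi)$ be the maximum of $\E\varphi$ over all provers. Let $\varphi^*(\omega)$ be the maximum, over all labellings, of the average of $\varphi$ over the leaves. Then
\[
\E_\omega\varphi^*(\omega)\le\val(\varphi)+rD\sqrt{C/T}.
\]
\end{lemma}

\begin{lemma}[Coupling]\label{lem:coupling}
Let $y$ be a random variable with finite range, and let $G$, $y'$, $y''$ be functions of $y$. Suppose that each of $y'$ and $y''$ is uniform on $[N]^m$. Then $y$ can be coupled with a random $S\in[N]^m$ such that:
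\begin{enumerate}[(i)]
\item $(G,S)$ has the same distribution as $(G,y'')$;
\item for all functions $\zeta_1,\dots,\zeta_m$ of $y$,
\[
\E\sum_i\zeta_i\,1[S_i\ne y'_i]\le4\Bigl(H(G)\cdot\E\sum_i\zeta_i^2\Bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:details}.

\subsubsection{The hard distributions}

Put
\[
\beta:=\log(1/\eps),\qquad T:=\lceil r^2C/\eps^2\rceil,\qquad L:=\lfloor\kappa/(100\beta)\rfloor.
\]
If $L<2$, then $2^{\kappa/1500}\le1/\eps\le T$ and the theorem holds. So assume $L\ge2$. Then
\begin{equation}\label{eq:params}
\delta\le\frac1{100L},\qquad\eps\le(100L)^{-16},\qquad\beta\ge100,\qquad L\beta\le\frac n{100}.
\end{equation}
Let
\[
\Lambda:=\lfloor\eps^{-1/4}\rfloor,\qquad D:=\Lambda^2,\qquad N:=\lceil\eps^{-2L}\rceil.
\]
We have $LD^L\le N\le2^n$ and $\ln N\le2L\beta$. We identify $[N]$ with a subset of $\bits^n$.

For $j\in[L]$, level $j$ consists of $D^j$ \emph{slots}, each with probability $p_j:=1/(LD^j)$. Let $y$ fill every slot with an independent uniform element of $[N]$. There are at most $2D^L\le2\eps^{-L/2}$ slots, so the entries of $y$ are distinct except with probability $2\eps^L\le\eps$. If they are distinct, they define an $n$-bit distribution $\Pd_y$ in which every level has mass $1/L$.

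Label the tree with the messages of the honest prover for $\Pd_y$. If that prover is randomized, include its coins in $\omega$. For a slot $\sigma$ on level $j$, let $Z_\sigma$ be the fraction of leaves with output $(y_\sigma,p_j)$. If the entries of $y$ are not distinct, let all $Z_\sigma$ be $0$. Define
\[
F_j(z):=L\cdot\E_{\omega,y}\sum_{\sigma\text{ on level }j}Z_\sigma\,1[Z_\sigma\le z].
\]
Each path of the tree is distributed as an honest execution. By completeness, $F_j(1)$ lies between $(1-\eps)^2(1-\eps L)$ and $1+\eps$. In particular,
\begin{equation}\label{eq:total}
1-2\eps L\le F_j(1)\le2.
\end{equation}

\begin{lemma}\label{lem:shift}
For $1\le j<L$ and $0<z\le1$, we have $F_{j+1}(z/\Lambda)\ge F_j(z)-1/(2L)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:shift} with $z=\Lambda^{1-j}$ for $j=1,\dots,L-1$. This gives $F_L(\Lambda^{1-L})\ge F_1(1)-1/2>0$. So some $Z_\sigma$ takes a value in $(0,\Lambda^{1-L}]$. Every $Z_\sigma$ is a multiple of $T^{-r}$, and hence $T^r\ge\Lambda^{L-1}$.

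Finally, $\Lambda\ge2^{\beta/4-1}\ge2^{\beta/5}$ and $L-1\ge(L+1)/3\ge\kappa/(300\beta)$. Thus $T^r\ge2^{\kappa/1500}$.
\end{proof}

\subsubsection{The cheating prover}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $m:=D^j$. For $S\in[N]^m$, define the payoff
\[
\varphi_S(x,p):=\begin{cases}p_j/p&\text{if $x$ occurs in $S$ and }p\in\{p_j,p_{j+1}\},\\0&\text{otherwise.}\end{cases}
\]
Its values are $0$, $1$ and $D$. We bound $\E\varphi_S^*(\omega)$ from above and from below, for a uniform $S$ independent of $\omega$.

\medskip\noindent\emph{The upper bound.}
For any prover, the event $\Bad$ contributes at most $\eps D$ to $\E\varphi_S$. By soundness, its complement contributes at most $mp_j(1+\eps+\delta)=(1+\eps+\delta)/L$. Lemma~\ref{lem:tree} and the choice of $T$ now give
\begin{equation}\label{eq:upper}
L\cdot\E\varphi_S^*(\omega)\le1+\eps+\delta+2\eps DL.
\end{equation}

\noindent\emph{The coupling.}
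Let $y'\in[N]^m$ be the contents of level $j$, and let $y''\in[N]^m$ be the contents of the first $m$ slots of level $j+1$. Write $Z'_i$ and $Z''_i$ for the corresponding weights. Define
\[
\cH:=\{i\in[m]:Z''_i>z/\Lambda\},\qquad\zeta_i:=Z'_i\,1[Z'_i\le z].
\]
Let $G=(G_1,\dots,G_m)$, where $G_i=y''_i$ if $i\in\cH$ and $G_i=\bot$ otherwise.

For each fixed $\omega$, apply Lemma~\ref{lem:coupling}. By part (i), $S$ is uniform for each $\omega$, so it is independent of $\omega$. Also by part (i), $S_i=G_i=y''_i$ for all $i\in\cH$. The honest labelling for $\Pd_y$ is one of the labellings in the definition of $\varphi_S^*$. Therefore
\begin{equation}\label{eq:payoff}
\varphi_S^*(\omega)\ge\sum_i\zeta_i\,1[S_i=y'_i]+D\sum_{i\in\cH}Z''_i.
\end{equation}
If the entries of $y$ are not distinct, this holds because the right side is $0$.

Permuting the slots of one level changes neither $\Pd_y$ nor the distribution of $y$. So the first $m$ slots of level $j+1$ account for a $1/D$ fraction of $F_{j+1}$:
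\begin{equation}\label{eq:heavy}
LD\cdot\E\sum_{i\in\cH}Z''_i=F_{j+1}(1)-F_{j+1}(z/\Lambda).
\end{equation}
Put $R:=L\cdot\E\sum_i\zeta_i\,1[S_i\ne y'_i]$. By \eqref{eq:payoff} and \eqref{eq:heavy},
\[
L\cdot\E\varphi_S^*(\omega)\ge F_j(z)-R+F_{j+1}(1)-F_{j+1}(z/\Lambda).
\]
We compare this with \eqref{eq:upper}, and use \eqref{eq:total}, $D\le\eps^{-1/2}$ and \eqref{eq:params}. This yields
\begin{equation}\label{eq:almost}
F_j(z)-F_{j+1}(z/\Lambda)\le R+\delta+5L\sqrt\eps\le R+\frac1{50L}.
\end{equation}

\noindent\emph{The error term.}
It remains to show that $R\le1/(4L)$. By \eqref{eq:total} and \eqref{eq:heavy},
\[
\E\sum_i\zeta_i^2\le\frac{2z}L,\qquad\E|\cH|\le\frac\Lambda z\cdot\frac2{LD}=\frac2{zL\Lambda}.
\]
Let $\xi$ be the distribution with mass $N^{-3}$ on each element of $[N]$ and mass $1-N^{-2}$ on $\bot$. Gibbs' inequality gives
\[
H(G_i)\le\E\ln\frac1{\xi(G_i)}\le3\Pr[i\in\cH]\ln N+2N^{-2}.
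\]
We sum over $i$ and use $m\le N$ and $N\ge L\Lambda$:
\[
H(G\mid\omega)\le H(G)\le\frac{6\ln N}{zL\Lambda}+\frac2N\le\frac{8\ln N}{zL\Lambda}.
\]
By Lemma~\ref{lem:coupling}(ii) and the Cauchy--Schwarz inequality over $\omega$,
\[
R^2\le16L^2\cdot\frac{8\ln N}{zL\Lambda}\cdot\frac{2z}L=\frac{256\ln N}\Lambda\le1024\,L\beta\eps^{1/4}.
\]
By \eqref{eq:params} we have $L^3\le10^{-6}\eps^{-3/16}$. Moreover $\beta\eps^{1/16}=\beta2^{-\beta/16}\le9$. Hence $16L^2R^2\le16384\cdot10^{-6}\cdot9<1$, and the lemma follows from \eqref{eq:almost}.
\end{proof}

\subsubsection{The two lemmas: the details}\label{sec:details}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $\tau$ be a transcript that ends with the verifier's move at a node of depth $t$. Let $U(\tau)$ be the largest expected payoff that a prover can obtain from $\tau$ in the original protocol. Let $U^*(\tau)$ be the largest average payoff over labellings of the subtree. It is a function of the randomness strictly below the node. We show by downward induction on $t$ that
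\[
\E U^*(\tau)\le U(\tau)+(r-t)D\sqrt{C/T}.
\]
For $t=r$, both sides equal the payoff.

For $t<r$, we have $U^*(\tau)=\max_aY_a$, where $a$ ranges over at most $2^{C+1}$ messages. Here $Y_a$ is the average of $U^*(\tau,a,v)$ over the $T$ children, and $v$ is the verifier's move at the child. For fixed $a$, these $T$ terms are independent and lie in $[0,D]$. By induction, each has mean at most
\[
\E_vU(\tau,a,v)+(r-t-1)D\sqrt{C/T}\le U(\tau)+(r-t-1)D\sqrt{C/T}.
\]
Since $(C+1)\ln2\le2C$, inequality \eqref{eq:max} completes the induction. The lemma follows by averaging over the verifier's first message.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
First sample $G$. Then, for $i=1,\dots,m$, let $\phi_i$ be the distribution of $y''_i$ conditioned on $G$ and on $y''_{<i}=S_{<i}$. Let $\psi_i$ be the distribution of $y'_i$ conditioned on $G$ and $y'_{<i}$. Draw $(S_i,y'_i)$ from a maximal coupling of $\phi_i$ and $\psi_i$. Finally, draw $y$ from its distribution conditioned on $(G,y')$. Then $y$ has the correct distribution, and (i) holds.

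Given $G$, $S_{<i}$ and $y'_{\le i}$, the probability that $S_i\ne y'_i$ is
\[
e_i:=\max\{0,\,1-\phi_i(y'_i)/\psi_i(y'_i)\}.
\]
Under the same conditioning, $S_i$ is independent of $y$. Indeed, the later coordinates of $y'$, and then $y$, are drawn from distributions that do not depend on $S$. So the left side of (ii) equals $\E\sum_i\zeta_ie_i$. By the Cauchy--Schwarz inequality, it suffices to prove $\E\sum_ie_i^2\le16H(G)$.

Write $\mathrm h^2(\phi,\psi):=\sum_x(\sqrt{\phi(x)}-\sqrt{\psi(x)})^2$, and let $\mathsf U$ be uniform on $[N]$. We use $1-t^2\le2(1-t)$ for $t\in[0,1]$, then the triangle inequality for $\mathrm h$, and then the standard bound $\mathrm h^2\le\KL$:
\[
\E[e_i^2\mid G,S_{<i},y'_{<i}]\le4\,\mathrm h^2(\phi_i,\psi_i)\le8\KL(\phi_i\|\mathsf U)+8\KL(\psi_i\|\mathsf U).
\]
By the chain rule, $\E\sum_i\KL(\psi_i\|\mathsf U)=m\ln N-H(y'\mid G)$. As $y'$ is uniform, this is the mutual information of $y'$ and $G$, which is at most $H(G)$. By (i), the same argument applies to $\phi_i$ and $y''$. Adding the two bounds gives $16H(G)$.
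\end{proof}

\section{Private Coins Versus Public Coins}\label{sec:coins}

\subsection{Theorem Statement and Discussion}

We use the model of \cite{HK13}. A private-coin verifier $V$ has coins $\sigma\in\bits^\ell$. It sends messages $m_0,\dots,m_{k-1}$ and receives answers $a_0,\dots,a_{k-1}$, all of length $m$. A \emph{call} to $V$ evaluates its final decision on a coin string and a complete transcript. This decision is to reject whenever the transcript is inconsistent with the coins. The parameters below may be time-constructible functions of the input length.

\begin{theorem}\label{thm:coins}
Suppose a language has a $k$-round private-coin proof with completeness $c$, soundness $s$ and verifier time $t$. Let $\gamma\in(0,1/2]$, $d\ge2$ and $r\ge1$. Then the language has a public-coin proof with $(k+1)r+1$ rounds, completeness $c-\gamma$ and soundness $s^{1-1/d}$. Its verifier calls $V$ once and runs in time
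\[
t+\poly(k,m,\ell,r,d,1/\gamma)\cdot(k/\gamma)^{O(d/r)}.
\]
\end{theorem}

\begin{corollary}\label{cor:coins}
A $k$-round private-coin proof with completeness $2/3+\gamma$ and soundness $1/3-\nu$ yields a public-coin proof with completeness $2/3$ and soundness $1/3$ that calls $V$ once. It can be given either
\begin{enumerate}[(i)]
\item $k+2$ rounds and time $t+\poly(m,\ell)\cdot(k/\gamma)^{O(1/\nu)}$, or
\item $O(k/\nu)$ rounds and time $t+\poly(k,m,\ell,1/\gamma,1/\nu)$.
\end{enumerate}
\end{corollary}

For constant $\nu$, part (i) has polynomial overhead for every polynomial $k$. The corresponding bound in \cite{HK13} is polynomial only for constant $k$.

One question remains open: can a single call, $O(k)$ rounds and time polynomial in $1/\nu$ be achieved together? Corollary~\ref{cor:open} rules out the route to this proposed in \cite{HK13}, but not every transformation.

\subsection{The Protocol}

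Every sampling step uses Protocol B with $\eps:=\gamma/(k+1)$ and $b:=\max\{m,\ell\}$. We may assume that the honest prover of the original proof is deterministic.

\begin{itemize}
\item[] \textbf{For} $i=0,\dots,k-1$: Sample $(m_i,p_i)$. Then the prover sends $a_i$.

The honest prover uses the distribution of $V$'s next message given the transcript so far, and answers as in the original proof.
\item[] \textbf{Both:} Sample $(\sigma,p_k)$.

The honest prover uses the uniform distribution on the coin strings consistent with the transcript.
\item[] \textbf{Verifier:} Accept if and only if $p_0p_1\cdots p_k=2^{-\ell}$ and $V$ accepts $\sigma$ with this transcript.
\end{itemize}

We overlap consecutive steps to save rounds. Protocol B consists of an opening message from the prover, $r$ further rounds, and final coins that select an entry of the prover's last message. The prover attaches to each such entry its answer $a_i$ and the opening message of the next step. The verifier can then send the final coins of one step together with the first coins of the next.

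This leaves $1+(k+1)r$ rounds and increases the running time by a polynomial factor. The honest execution is unaffected. A cheating prover only has to commit to some of its messages earlier. It therefore suffices to analyse the protocol without the overlap.

\subsection{Analysis of the Protocol}

The running time follows from Theorem~\ref{thm:moment}.

\subsubsection{Proof of completeness}

Fix a coin string $\sigma$ and the transcript it produces with the honest prover. The $k+1$ conditional probabilities along this transcript multiply to $2^{-\ell}$. By strong completeness, the new protocol produces $\sigma$, this transcript and these probabilities with probability at least $(1-\eps)^{k+1}2^{-\ell}$. Summing over the accepting $\sigma$ gives acceptance probability at least $(1-\gamma)c\ge c-\gamma$. \qed

\subsubsection{Proof of soundness}

Fix an input outside the language. For a complete transcript $\tau$, let $v(\tau)$ be the fraction of all $\sigma\in\bits^\ell$ for which $V$ accepts $(\sigma,\tau)$. For a transcript of $i<k$ rounds, let
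\[
v(\tau):=\sum_{m_i}\max_{a_i}v(\tau,m_i,a_i).
\]
Consider the prover that always gives a maximizing answer. Each $\sigma$ is consistent with exactly one transcript of this prover. So $v(\emptyset)$ is its acceptance probability, and $v(\emptyset)\le s$.

Now fix any prover for the new protocol, and let $\tau_i$ be the transcript of the first $i$ emulated rounds. Define
\[
\Phi_i:=\Bigl(\frac{v(\tau_i)}{p_0\cdots p_{i-1}}\Bigr)^\alpha\quad(0\le i\le k),\qquad
\Phi_{k+1}:=\Bigl(\frac{2^{-\ell}\,1[V\text{ accepts }(\sigma,\tau_k)]}{p_0\cdots p_k}\Bigr)^\alpha.
\]
Once the verifier has rejected, these values are $0$.

Condition on everything that happens before sampling step $i$. If $i<k$, apply moment soundness to $w(m_i):=\max_{a_i}v(\tau_i,m_i,a_i)$. If $i=k$, apply it to $w(\sigma):=2^{-\ell}\,1[V\text{ accepts }(\sigma,\tau_k)]$. In both cases the values of $w$ sum to $v(\tau_i)$. So the conditional expectation of $\Phi_{i+1}$ is at most $\Phi_i$.

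Acceptance implies $\Phi_{k+1}=1$. Hence
\[
\Pr[\text{accept}]\le\E\Phi_{k+1}\le\Phi_0\le s^\alpha.
\]
This completes the proof of Theorem~\ref{thm:coins}. \qed

\subsection{The Choice of Parameters}

\begin{proof}[Proof of Corollary~\ref{cor:coins}]
For $s\in(0,1]$ we have
\[
s^\alpha-s=s^\alpha(1-s^{1/d})\le\frac{s^\alpha\ln(1/s)}d\le\frac1{e\alpha d}\le\frac1d.
\]
So $d:=\lceil1/\nu\rceil$ gives soundness at most $1/3$. Apply Theorem~\ref{thm:coins} with $r=1$ for part (i), and with $r=d$ for part (ii).
\end{proof}

\end{document}
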